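\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Fr}{\mathcal{C}}
\newcommand{\RM}{\mathcal{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Null}{\mathrm{Null}}

\title{Localizability of Three-Dimensional Bearing Networks\\ with Unknown Headings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies bearing-based localization in three dimensions when the nodes know the vertical direction but have no common north, and the sensing graph is an arbitrary directed graph. The main result is a combinatorial necessary and sufficient condition for a generic network to be locally localizable. A network of $n$ nodes has this property if and only if, for every division of its reference frames into $\kappa$ groups, the ranks of the ordinary bearing Laplacians of the groups sum to at least $3n+\kappa-5$. This characterizes generic bearing rigidity in $\R^3\times\mathbb{S}^1$ and gives a deterministic polynomial-time test. We also prove that, under two degree conditions, a network that stays locally localizable after the loss of any one follower is uniquely localizable. Finally, the counting condition determines exactly when a distributed gradient protocol converges locally.
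\end{abstract}

\noindent\emph{Key words:} Network localizability, Bearing rigidity, Unknown heading, Directed sensing graph, Bearing Laplacian.

\section{Introduction}

Before a sensor network is localized, one must know whether its measurements determine the node locations at all. For bearings expressed in a common reference frame this question is well understood. Zhao and Zelazo \cite{ZZ} characterized localizability through the bearing Laplacian and gave a globally convergent linear protocol. The generic rank of that matrix can be read from the graph by a theorem of Whiteley \cite{Whiteley}.

A common frame is often only partly available. An inertial sensor supplies the direction of gravity, whereas the heading requires a compass, which may be absent or disturbed. Cameras also have limited fields of view, so sensing need not be mutual. Each node then has a state in $\R^3\times\mathbb{S}^1$ and the sensing graph is directed. This is the standard model for quadrotor teams \cite{Schiano,Michieletto}. When the edges go from cameras to passive landmarks, it is gravity-aligned structure from motion with missing observations.

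Existing estimators and controllers for bearings in local frames assume that a rigidity matrix has maximal rank \cite{ZFR,Schiano,Michieletto,Presenza}. They do not say which graphs satisfy this assumption, and the lack of a graphical condition was noted again recently in \cite{Huang}. The closest earlier work concerns the plane. There, Dewar et al.\ \cite{Dewar} proved a necessary combinatorial condition, conjectured that it is sufficient, and proved sufficiency for two frames. Nested counts also characterize planar point-line frameworks \cite{JO}. The difficulty with unknown headings is that the heading columns of the rigidity matrix are determined by the positions, so they cannot be perturbed independently of the other columns.

This paper gives the graphical condition in three dimensions. The contributions are as follows.
\begin{enumerate}[(a)]
\item We determine the generic rank of the rigidity matrix for every directed graph and every assignment of frames to its edges (Theorem~\ref{thm:rank}). The key fact is that the matrix splits along the level sets of the heading rates of any infinitesimal motion (Theorem~\ref{thm:split}).
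\item We obtain a necessary and sufficient condition for generic local localizability that can be tested in polynomial time (Theorem~\ref{thm:local}). Any subset of the nodes may carry compasses.
\item We give a combinatorial sufficient condition for the solution to be unique (Theorem~\ref{thm:unique}) and a connectivity criterion (Corollary~\ref{cor:conn}). We also characterize local convergence of a distributed protocol (Theorem~\ref{thm:protocol}).
\end{enumerate}

Several ideas come from earlier work. Rank formulas that minimize over partitions, and their use for connectivity criteria, go back to Lov\'asz and Yemini \cite{LY}. Writing measurements as entrywise products of linear spaces is due to Bernstein \cite{Bernstein}. His theorem treats two factors, and its natural extension to more factors is false \cite{ADT}; our problem involves four linear spaces. The principle that a loss of dimension in an algebraic torus is caused by a subtorus appears in \cite{Ax,DRY}. We combine this principle with a dimension bound for isotropic subvarieties of a torus (Lemma~\ref{lem:iso}), whose count resembles the nullity estimates for real K\"ahler submanifolds \cite{FHZ}.

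Section~\ref{sec:problem} formulates the problem and Section~\ref{sec:matrix} proves the rank formula. Localizability is analyzed in Section~\ref{sec:loc} and the protocol in Section~\ref{sec:protocol}. Section~\ref{sec:concl} concludes. The algebraic geometry that we need is collected in Appendix~\ref{app:prelim}.

\paragraph*{Notations:}
The third axis of $\R^3$ is vertical. Let $R(\theta)$ be the rotation by $\theta$ about this axis, and let $\Omega\triangleq R'(0)$. For a unit vector $g$, let $P_g\triangleq I_3-gg^\T$. For a finite set $F$, products and quotients in $\CC^F$ are entrywise. A subspace of $\CC^F$ is \emph{rational} if it is spanned by rational vectors. A configuration is \emph{generic} if its coordinates are algebraically independent over $\Q$. Almost every configuration is generic.

\section{Problem Formulation of Localization with Unknown Headings}\label{sec:problem}

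\subsection{Problem Statement}

Let the nodes $\V=\{1,\dots,n\}$ have distinct locations $p_i\in\R^3$. The \emph{anchors} $\V_a$ know their locations and the \emph{followers} $\V_f$ do not. We assume throughout that there are at least two anchors, since otherwise the scale cannot be determined. The sensing graph $\G=(\V,\E)$ is directed and has no loops, and $(i,j)\in\E$ means that $i$ sees $j$. Two nodes are \emph{neighbors} if at least one sees the other. Put
\[
e_{ij}\triangleq p_j-p_i,\qquad g_{ij}\triangleq e_{ij}/\|e_{ij}\|.
\]

Each edge $e=(i,j)$ is measured in a \emph{frame} $c(e)$. If node $i$ has a compass, then $c(e)=0$, the global frame. Otherwise $c(e)=i$. Let $\Fr\triangleq\{0\}\cup c(\E)$. Frame $k$ has a heading $\theta_k\in\R/2\pi\mathbb{Z}$, with $\theta_0=0$, and the measurement on $e$ is
\[
m_{ij}\triangleq R(\theta_{c(e)})^\T g_{ij}.
\]
Anchors need not have compasses. A node that sees no other node has no heading to be estimated.

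\begin{problem}
Find locations $\hat p_i$ and headings $\hat\theta_k$, with $\hat\theta_0=0$, such that
\begin{equation}\label{eq:problem}
\frac{\hat p_j-\hat p_i}{\|\hat p_j-\hat p_i\|}=R(\hat\theta_{c(e)})\,m_{ij}\quad\text{for } e=(i,j)\in\E,
\qquad \hat p_i=p_i\quad\text{for } i\in\V_a.
\end{equation}
\end{problem}

\begin{definition}[Localizability]
The network $\G(p)$ is \emph{locally localizable} if the true state $(p,\theta)$ is an isolated solution of \eqref{eq:problem}. It is \emph{uniquely localizable} if the true state is the only solution.
\end{definition}

In terms of the heading errors $\varphi\triangleq\hat\theta-\theta$, the right-hand side of the first equation in \eqref{eq:problem} is $R(\varphi_{c(e)})g_{ij}$. Hence neither property depends on the true headings. If all nodes have compasses, the two properties coincide by the linear theory of \cite{ZZ}. In general they differ: a follower that sees only two anchors can already have two admissible states \cite{Kukelova}.

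\subsection{Reformulation as a Rank Condition}

The derivative of $m_{ij}$ along node velocities $\delta p$ and heading rates $\omega$ is $R(\theta_{c(e)})^\T/\|e_{ij}\|$ times
\begin{equation}\label{eq:row}
P_{g_{ij}}\bigl(\delta p_j-\delta p_i-\omega_{c(e)}\Omega e_{ij}\bigr).
\end{equation}
For a set $F$ of edges with assigned frames, the \emph{rigidity matrix} $\RM(F)$ maps $(\delta p,\omega)\in\R^{3n}\times\R^{c(F)}$ to the vectors \eqref{eq:row} for $e\in F$. Its null vectors are the \emph{infinitesimal motions} of $F$. Let $\rho(F)$ be its rank at a generic $p$, which is also its largest rank.

The \emph{trivial} motions form a five-dimensional space. It is spanned by the translations, the scaling, and the rotation given by $\delta p_i=\Omega p_i$ and $\omega_k=1$ for all $i,k$. Thus generic bearing rigidity in $\R^3\times\mathbb{S}^1$ means that $\rho(F)=3n+|c(F)|-5$.

Let $\RM_f$ be $\RM(\E)$ without the columns of the anchors and of frame $0$. Following \cite{ZZ}, the \emph{augmented} edge set $\bar\E$ is obtained from $\E$ by adding an edge between every two anchors. The added edges are given frame $0$, and parallel edges are kept. In particular $c(\bar\E)=\Fr$.

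\begin{lemma}\label{lem:reform}
For generic $p$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\G(p)$ is locally localizable;
\item $\RM_f$ has full column rank;
\item $\rho(\bar\E)=3n+|\Fr|-5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobian of the measurements with respect to the unknowns has the rank of $\RM_f$. This rank is maximal at a generic $p$, and hence constant nearby. By the constant rank theorem, the solutions near the true state form a manifold of dimension $\dim\Null(\RM_f)$. So (a) and (b) are equivalent.

Take a motion of $\bar\E$ and subtract a rotation to make $\omega_0=0$. Then $\delta p_j-\delta p_i$ is a multiple of $e_{ij}$ for all anchors $i,j$. No three anchors are collinear, so the multipliers are equal. Subtracting a scaling and a translation makes all anchor velocities zero. Moreover, a trivial motion with $\omega_0=0$ that fixes two anchors is zero. Therefore $\dim\Null(\RM(\bar\E))=5+\dim\Null(\RM_f)$, and (b) and (c) are equivalent.
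\end{proof}

\section{The Rigidity Matrix with Unknown Headings}\label{sec:matrix}

In this section $p$ is generic and $F$ is any finite set of directed edges without loops. Parallel edges are allowed, and the frame assignment $c$ is arbitrary.

Let $r(F)$ be the rank of the position columns of $\RM(F)$. The Gram matrix of these columns is the bearing Laplacian of $F$ in the sense of \cite{ZZ}, so $r(F)$ is also the rank of that Laplacian. Let $\V(F)$ be the set of nodes incident to $F$.

\begin{lemma}[{\cite[Section~8]{Whiteley}}; see also \cite{Lovasz}]\label{lem:whiteley}
The rank $r(F)$ is the minimum of $\sum_l(3|\V(F_l)|-4)$ over all partitions of $F$ into nonempty sets $F_l$.
\end{lemma}

We first diagonalize the rotations. Let
\[
L\triangleq\{(u_j-u_i)_{(i,j)\in F}: u\in\CC^n\},\qquad
D\triangleq\{t\in\CC^F: t_e=t_{e'} \text{ whenever } c(e)=c(e')\}.
\]
Both subspaces are rational, and $D$ is closed under multiplication. For a vector in $\R^3$ with components $\alpha_1,\alpha_2,\alpha_3$, use the coordinates $(\alpha_1+\ii\alpha_2,\alpha_1-\ii\alpha_2,\alpha_3)$. Let $(x_e,y_e,z_e)$ be these coordinates of the edge vector of $e$. Then $(x,y,z)$ is a generic point of $L^3$ in the sense of Appendix~\ref{app:prelim}.

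Let $\TT\triangleq(\CC^*)^F$ and $L^\circ\triangleq L\cap\TT$. For $w\in L^\circ$, put $A_w\triangleq\{u/w:u\in L\}$. Define
\[
\Lambda(a,b,s,t)\triangleq(a-s-t,\ b-s+t),\qquad
U\triangleq\Lambda(A_x\times A_y\times A_z\times D)\subseteq\CC^F\times\CC^F .
\]

\begin{lemma}\label{lem:coord}
Given $(\delta p,\omega)$, set $a=\delta x/x$, $b=\delta y/y$, $s=\delta z/z$ and $t_e=\ii\omega_{c(e)}$. Then \eqref{eq:row} vanishes for an edge $e$ if and only if both $e$-entries of $\Lambda(a,b,s,t)$ vanish. Consequently, for $S\subseteq F$, the projection of $U$ to $\CC^S\times\CC^S$ has dimension $\rho(S)$.
\end{lemma}

\begin{proof}
We may allow complex $(\delta p,\omega)$, since this changes no rank. The vector \eqref{eq:row} vanishes if and only if $\delta p_j-\delta p_i-\omega_{c(e)}\Omega e_{ij}$ is a multiple of $e_{ij}$. In the new coordinates $\Omega=\mathrm{diag}(\ii,-\ii,0)$, so this says that $a_e-t_e=b_e+t_e=s_e$. The map $(\delta p,\omega)\mapsto(a,b,s,t)$ is onto $A_x\times A_y\times A_z\times D$. The last claim follows because linear maps with the same domain and kernel have the same rank.
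\end{proof}

We identify a tangent vector $\delta w$ at $w\in\TT$ with $\delta w/w\in\CC^F$. All tangent spaces of subvarieties of $\TT$ are then subspaces of $\CC^F$. For example, the tangent space of $L^\circ$ at $w$ is $A_w$. The next lemma is the main geometric tool.

\begin{lemma}\label{lem:iso}
Let $Y\subseteq\TT$ be a smooth irreducible locally closed subvariety, and let $H$ be the span of its tangent spaces $N_w$, $w\in Y$. Suppose a nonzero symmetric bilinear form $\beta$ on $H$ vanishes on $N_w\times N_w$ for every $w\in Y$. Then there is a rational subspace $H_0\subsetneq H$ such that
\[
\dim (H/H_0)\ \ge\ 3\dim\bigl(N_w/(N_w\cap H_0)\bigr)\qquad\text{for all } w\in Y.
\]
\end{lemma}

\begin{proof}
The proof is given in Appendix~\ref{app:iso}.
\end{proof}

The idea of the following proof is that infinitesimal motions produce a variety that satisfies the opposite inequality. Every such form on it must therefore be zero, and this forces the rigidity matrix to split.

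\begin{theorem}[Splitting]\label{thm:split}
Let $(\delta p,\omega)$ be an infinitesimal motion of $F$, let $\alpha\in\R$, and let $S=\{e\in F:\omega_{c(e)}=\alpha\}$. Then $\rho(F)=\rho(S)+\rho(F\setminus S)$.
\end{theorem}

\begin{proof}
We show that
\begin{equation}\label{eq:goal}
tU\subseteq U\quad\text{whenever }(a,b,s,t)\in A_x\times A_y\times A_z\times D\text{ and }\Lambda(a,b,s,t)=0,
\end{equation}
where $t$ multiplies both factors of $\CC^F\times\CC^F$. This suffices. The indicator vector of $S$ is a polynomial in the vector $t$ of the given motion, so multiplication by it preserves $U$. Hence $U$ is the direct sum of its projections to $S$ and to $F\setminus S$, and Lemma~\ref{lem:coord} applies.

\emph{Step 1: the motions generate a rational subspace $H$.}
Let $M=(L^\circ)^3$ and consider
\[
\psi:M\to(\TT\times\TT)/\{(\tau,1/\tau):\tau\in D\cap\TT\},\qquad \psi(x',y',z')=(x'/z',\,y'/z').
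\]
The range of $d\psi$ at $(x,y,z)$ is $U/\{(t,-t):t\in D\}$, and likewise at other points. The kernel of $d\psi$ at $(x',y',z')$ consists of the triples $(a,b,s)\in A_{x'}\times A_{y'}\times A_{z'}$ with
\begin{equation}\label{eq:flex}
a+b=2s,\qquad t\triangleq(a-b)/2\in D .
\end{equation}
Call these triples \emph{flexes}. At $(x,y,z)$ they correspond exactly to the quadruples in \eqref{eq:goal}.

Let $M_\psi$ be the open set of Lemma~\ref{lem:regular}, and let $\Phi$ be the connected component through $(x,y,z)$ of the fiber of $\psi$ in $M_\psi$. It is smooth and irreducible, and its tangent vectors are the flexes. Let $H$ be the span of the components $a$ of all flexes at all points of $\Phi$. By Lemma~\ref{lem:rational}, $H$ is rational. The range of $d\psi$ is constant on $\Phi$, so $A_{x'}\times0\subseteq U$ for every $(x',y',z')\in\Phi$. Hence $H\times0\subseteq U$.

The two statements ``every flex has $a\in H$'' and ``$H\times0\subseteq U$'' are conditions over $\Q$ that hold at the generic point $(x,y,z)$. They therefore also hold at the generic point $(y,x,z)$. Exchanging $x$ and $y$ exchanges $a$ and $b$, and exchanges the two factors of $\CC^F\times\CC^F$. Together with \eqref{eq:flex}, this gives
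\begin{equation}\label{eq:H}
H\times H\subseteq U,\qquad a,b,s,t\in H\ \text{ for every flex}.
\end{equation}
The flexes form a vector bundle over $M_\psi$. The second statement in \eqref{eq:H} is thus a closed condition on $M_\psi$, and so it holds at every point of $M_\psi$.

For $w\in L^\circ$, put $N_w\triangleq A_w\cap H$ and $W_w\triangleq A_w+H$. By \eqref{eq:H},
\begin{equation}\label{eq:UW}
U=\Lambda(W_x\times W_y\times W_z\times D).
\end{equation}

\emph{Step 2: an upper bound on the dimension of $H$.}
Let $\pi:L^\circ\to\TT/\exp H$ be the quotient map. Its differential at $w$ has kernel $N_w$ and range $W_w/H$. Define a map on $M$ by
\[
\chi(x',y',z')=\bigl(x'y'/z'^2,\ \pi(x'),\ \pi(y'),\ \pi(z')\bigr).
\]
By \eqref{eq:flex} and \eqref{eq:H}, $\chi$ is constant on $\Phi$. By Lemma~\ref{lem:regular}, the range of $d\chi$ is constant on $\Phi\cap M_\chi$, which is a dense open subset of $\Phi$ containing $(x,y,z)$. The vectors in this range whose last three components vanish form the space $N_{x'}+N_{y'}+N_{z'}$. This space is therefore constant on $\Phi\cap M_\chi$. It contains the components $a$ of the flexes there, and these span $H$. Hence
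\[
H=N_x+N_y+N_z .
\]

Let $H_0\subsetneq H$ be rational. Some flex at $(x,y,z)$ has $a\notin H_0$. Otherwise, by closedness again, all flexes on $M_\psi$ would have $a\in H_0$, contrary to the definition of $H$. The images of $N_x,N_y,N_z$ in $H/H_0$ have equal dimensions, by genericity, and they span $H/H_0$. Their sum is not direct, because $a+b-2s=0$. Thus
\begin{equation}\label{eq:small}
\dim(H/H_0)\ <\ 3\dim\bigl(N_x/(N_x\cap H_0)\bigr)\qquad\text{for every rational }H_0\subsetneq H.
\end{equation}

\emph{Step 3: multiplication by $H$ preserves $W_x$.}
Let $Y$ be the connected component through $x$ of the fiber of $\pi$ in the open set $(L^\circ)_\pi$. For $w\in Y$, the tangent space of $Y$ is $N_w$, and $W_w=W_x$. The span of these tangent spaces is a rational subspace of $H$ containing $N_x$. By \eqref{eq:small} it equals $H$.

Fix $u\in L$. The function $w\mapsto u/w$ on $Y$ takes values in the fixed space $W_x$. Its derivative in the direction $\eta\in N_w$ is $-\eta u/w$. Consequently
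\begin{equation}\label{eq:NA}
N_w\,A_w\subseteq W_x\qquad(w\in Y).
\end{equation}
Let $\lambda$ be any linear functional on $\CC^F$ that vanishes on $W_x$, and define $\beta(\eta,\eta')=\lambda(\eta\eta')$ on $H$. By \eqref{eq:NA}, $\beta$ vanishes on each $N_w\times N_w$. If $\beta$ were nonzero, Lemma~\ref{lem:iso} would contradict \eqref{eq:small}. So $\beta=0$ for every such $\lambda$, which means that $HH\subseteq W_x$.

Combining this with \eqref{eq:NA} gives $N_wW_x=N_w(A_w+H)\subseteq W_x$ for all $w\in Y$. These spaces $N_w$ span $H$, so $HW_x\subseteq W_x$. By genericity, $HW_y\subseteq W_y$ and $HW_z\subseteq W_z$ as well.

A vector $t$ as in \eqref{eq:goal} lies in $H\cap D$. Multiplication by $t$ therefore preserves all four spaces on the right of \eqref{eq:UW}, and it commutes with $\Lambda$. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
The third dimension enters through the relation $a+b=2s$ in \eqref{eq:flex}. It expresses that the elevation angle of a bearing does not depend on the heading. Its three terms match the factor three in Lemma~\ref{lem:iso}.
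\end{remark}

For a set $I$ of frames, let $F_I\triangleq\{e\in F:c(e)\in I\}$.

\begin{theorem}[Generic Rank]\label{thm:rank}
For every nonempty edge set $F$ and every frame assignment,
\begin{equation}\label{eq:rank}
\rho(F)=|c(F)|+\min\sum_{k=1}^{\kappa}\bigl(r(F_{I_k})-1\bigr),
\end{equation}
where the minimum is over all partitions $\{I_1,\dots,I_\kappa\}$ of $c(F)$ into nonempty sets.
\end{theorem}

\begin{proof}
For nonempty $S\subseteq F$, put $f(S)=r(S)+|c(S)|-1$. The motions of $S$ in which all frames of $c(S)$ have the same rate are spanned by the rotation and the motions with $\omega=0$. They form a space of dimension $3n-r(S)+1$. Hence $\rho(S)\le f(S)$, with equality if $S$ has no other motions. In particular $\rho(F)\le\sum_k\rho(F_{I_k})\le\sum_k f(F_{I_k})$, which is the upper bound in \eqref{eq:rank}.

If a set $S$ has a motion with two different rates, Theorem~\ref{thm:split} divides it into two nonempty parts whose ranks sum to $\rho(S)$. Start from $F$ and repeat this as long as possible. The result is a partition $\{S_l\}$ of $F$ with
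\[
\rho(F)=\sum_l\rho(S_l)=\sum_l f(S_l).
\]
If two parts $S,S'$ share a frame, then $f(S\cup S')\le f(S)+f(S')$. Merge such parts until no two share a frame. The parts now have the form $F_{I_k}$ for a partition of $c(F)$, and $\rho(F)\ge\sum_k f(F_{I_k})$.
\end{proof}

\section{Analysis of Network Localizability}\label{sec:loc}

\subsection{Local Localizability}

\begin{theorem}[Combinatorial Condition for Local Localizability]\label{thm:local}
A generic network $\G(p)$ is locally localizable if and only if
\begin{equation}\label{eq:count}
\sum_{k=1}^{\kappa} r(\bar\E_{I_k})\ \ge\ 3n+\kappa-5
\end{equation}
for every partition $\{I_1,\dots,I_\kappa\}$ of $\Fr$. This condition does not involve $p$ and can be decided in deterministic polynomial time.
\end{theorem}

\begin{proof}
The trivial motions give $\rho(\bar\E)\le3n+|\Fr|-5$. By Theorem~\ref{thm:rank}, equality holds exactly when \eqref{eq:count} holds for all partitions. Now apply Lemma~\ref{lem:reform}.

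For a submodular set function $h$ given by a value oracle, the minimum of $\sum_l h(X_l)$ over the partitions of the ground set can be computed in polynomial time. This is the Dilworth truncation \cite[Chapter~48]{Schrijver}. Applied to $h(S)=3|\V(S)|-4$, it computes $r$ by Lemma~\ref{lem:whiteley}. The function $I\mapsto r(\bar\E_I)-1$ is also submodular, since $r(\bar\E_I)$ is the dimension of a sum of row spaces. A second application computes \eqref{eq:rank}.
\end{proof}

Condition \eqref{eq:count} has a simple interpretation. Suppose that the relative headings within each group are revealed. Up to trivial motions, $3n+\kappa-5$ unknowns remain, and group $k$ supplies at most $r(\bar\E_{I_k})$ independent equations. The theorem says that a shortage of this kind is the only obstruction. For $\kappa=1$, the condition is infinitesimal bearing rigidity of the augmented network, as in \cite{ZZ}.

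As an example, take two disjoint triangles, each with mutual sensing along its sides. Let two nodes of the first triangle be the anchors, and join the triangles by two one-way edges with distinct ends. With compasses this network is localizable, because it consists of a nonplanar four-cycle and two nodes that each have two neighbors on the cycle. Without compasses, group the frames by triangle and put frame $0$ with the first. The left side of \eqref{eq:count} is at most $5+5+2+2=14$ and the right side is $15$. The network is not locally localizable, although it has $28$ scalar measurements for $18$ unknowns.

\subsection{Unique Localizability}

We first describe the other solutions of a locally localizable network.

\begin{lemma}\label{lem:algebraic}
Let $\G(p)$ be generic and locally localizable. Let $q$ and $\varphi$ be the locations and the heading errors of a solution of \eqref{eq:problem}. Then $q$ is generic, and the coordinates of $q$ and the numbers $e^{\ii\varphi_k}$ are algebraic over $\Q(p)$. In particular, there are finitely many solutions.
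\end{lemma}

\begin{proof}
The pair $(q,\varphi)$ is a solution for every choice of the true headings. Choose them so that the numbers $e^{\ii\theta_k}$, $k\ne0$, are algebraically independent over $\Q(p,q,e^{\ii\varphi})$. Let $\KK_0$ be the algebraic closure of the field generated by the anchor coordinates, and let $\mu=3|\V_f|+|\Fr|-1$.

By Lemma~\ref{lem:reform} and the Jacobian criterion, the measurements have transcendence degree $\mu$ over $\KK_0$. They are algebraic over the field generated over $\KK_0$ by the follower coordinates of $q$ and the numbers $e^{\ii(\theta_k+\varphi_k)}$, $k\neq0$. There are exactly $\mu$ of these generators. So they are algebraically independent over $\KK_0$, and they are algebraic over the field generated by $\KK_0$ and the measurements. Thus $q$ is generic, and $q$ and $e^{\ii\varphi}$ are algebraic over $\Q(p,e^{\ii\theta})$. By the choice of $\theta$, they are algebraic over $\Q(p)$. The solution set is then countable and semialgebraic, hence finite.
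\end{proof}

Tanigawa \cite{Tanigawa} proved that a graph which stays rigid after the deletion of any vertex is globally rigid for distance measurements. The next theorem is a counterpart for bearings with unknown headings. By Theorem~\ref{thm:local}, its hypotheses can be checked in polynomial time.

\begin{theorem}[Redundancy Condition for Unique Localizability]\label{thm:unique}
A generic network is uniquely localizable if the following hold:
\begin{enumerate}[(a)]
\item it is locally localizable, and remains so after any one follower is deleted;
\item every follower has at least three neighbors;
\item no node without a compass sees exactly one node.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(q,\varphi)$ be a solution and fix a follower $v$. Let $\KK\subset\CC$ be the algebraic closure of the field generated by the coordinates of the $p_i$, $i\ne v$. By (c), every unknown heading other than that of $v$ still occurs after $v$ is deleted. Apply Lemma~\ref{lem:algebraic} to that smaller network. The points $q_i$, $i\ne v$, form a generic configuration defined over $\KK$, and the rotations $R(\varphi_k)$, $k\ne v$, are defined over $\KK$. The point $p_v$ has transcendence degree three over $\KK$, so any polynomial equation over $\KK$ that it satisfies is an identity.

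Choose three neighbors of $v$, call them $1,2,3$, and choose one edge between $v$ and each. Whatever the directions of these edges,
\[
q_j-q_v=\sigma_jR_j(p_j-p_v),\qquad j=1,2,3,
\]
where $\sigma_j>0$ and $R_j$ is the rotation by the heading error of the frame of the edge. Hence, for $j\ne k$,
\begin{equation}\label{eq:det}
\det\bigl[\,q_j-q_k,\ R_j(p_j-p_v),\ R_k(p_k-p_v)\,\bigr]=0 .
\end{equation}

\emph{Step 1: if $R_j$ and $R_k$ are defined over $\KK$, then $R_j=R_k$ and $\sigma_j=\sigma_k\in\KK$.}
In this case \eqref{eq:det} is an identity in $p_v$. Differentiating it at $p_v=p_j$ and at $p_v=p_k$ shows that both $R_k(p_j-p_k)$ and $R_j(p_j-p_k)$ are parallel to $q_j-q_k\ne0$. These two vectors have the same nonzero vertical component, so they are equal. Since $p_j-p_k$ is not vertical, $R_j=R_k$. Write $q_j-q_k=\sigma R_j(p_j-p_k)$ with $\sigma\in\KK$. The linear independence of $p_j-p_v$ and $p_k-p_v$ gives $\sigma_j=\sigma_k=\sigma$.

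\emph{Step 2: all three rotations are defined over $\KK$.}
Suppose not. Every rotation that is not defined over $\KK$ equals $Q=R(\varphi_v)$, and $\tau=e^{\ii\varphi_v}$ is transcendental over $\KK$.

Suppose first that only $R_3$ equals $Q$. By Step~1, $q_v=q_1+\sigma_1R_1(p_v-p_1)$ with $\sigma_1\in\KK$. Define $\tilde p\in\KK^3$ by $q_3=q_1+\sigma_1R_1(\tilde p-p_1)$. Then
\[
\sigma_1R_1(\tilde p-p_v)=\sigma_3Q(p_3-p_v).
\]
In the coordinates of Section~\ref{sec:matrix}, the function $xy/z^2$ is invariant under scalings and under rotations about the vertical axis. It therefore takes the same value at $\tilde p-p_v$ and at $p_3-p_v$, identically in $p_v$. Comparing zeros and poles gives $\tilde p=p_3$. Hence $Q=R_1$, a contradiction.

Suppose next that $R_2=R_3=Q$. Let $\Pi$ be the plane through $p_2,p_3,p_v$, and let $\nu$ be its normal vector with vertical component one. Since $\nu\perp p_2-p_3$, the field $\KK(\nu)$ has transcendence degree at most one over $\KK$. Equation \eqref{eq:det} gives $\nu^\T Q^\T(q_2-q_3)=0$. This is a nontrivial Laurent polynomial equation for $\tau$ over $\KK(\nu)$, because neither $\nu$ nor $q_2-q_3$ is vertical. So $\KK(\nu)$ and $\KK(\tau)$ have the same algebraic closure $\KK'$, and $\Pi$ is defined over $\KK'$. The point $p_v$ has transcendence degree two over $\KK'$.

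If also $R_1=Q$, the same argument shows that the plane through $p_1,p_2,p_v$ is defined over $\KK'$. Then $p_v$ lies on a line defined over $\KK'$, which is impossible. So $R_1$ is defined over $\KK$. Equation \eqref{eq:det} for the pair $1,2$ has coefficients in $\KK'$, so it holds with $p_v$ replaced by any point of $\Pi$. Taking $w=p_3$ and $w=(p_2+p_3)/2$ gives
\[
\det\bigl[\,q_1-q_2,\ R_1(p_1-w),\ Q(p_2-p_3)\,\bigr]=0 .
\]
As $\tau$ is transcendental over $\KK$, this holds with $Q$ replaced by any $R(\alpha)$. The vectors $R(\alpha)(p_2-p_3)$ span $\R^3$. Thus $q_1-q_2$ is parallel to $R_1(p_1-w)$ for both choices of $w$. This is impossible, since $p_1,p_2,p_3$ are not collinear. Up to relabeling, these cases are exhaustive.

\emph{Step 3: propagation.}
By Steps~1 and~2, there is a map $w\mapsto\sigma R(\alpha)w+w_0$, with $\sigma>0$, that sends $p_j$ to $q_j$ for $j=v,1,2,3$. Such a map is determined by its values at two nodes. Therefore one map works for $v$ and all its neighbors, and neighboring followers have the same map.

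Every connected component of the neighbor graph on the followers is adjacent to at least two anchors. Otherwise it could be scaled without changing any measurement, contrary to (a). So all these maps are the identity. Hence $q=p$, and $\varphi=0$ because no edge is vertical.
\end{proof}

These results give a criterion that can be used directly in network design. Let $\bar\G$ be the simple undirected graph underlying $\bar\E$. Connectivity below means vertex connectivity.

\begin{corollary}\label{cor:conn}
Let $p$ be generic.
\begin{enumerate}[(a)]
\item If $\bar\G$ is $6$-connected and every node without a compass sees either no node or at least two, then the network is locally localizable.
\item If $\bar\G$ is $7$-connected and every node without a compass sees either no node or at least three, then the network is uniquely localizable.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (b) follows from (a) and Theorem~\ref{thm:unique}. For (a), take a partition of $\Fr$ into $\kappa$ groups, and divide each $\bar\E_{I_k}$ into \emph{blocks} attaining the minimum in Lemma~\ref{lem:whiteley}. Give a block with $s$ nodes the value $3s-4$. We must show that the total value minus $\kappa$ is at least $3n-5$. If some block spans all nodes, this difference is at least $(3n-4)+2(\kappa-1)-\kappa\ge3n-5$. Assume that no block does.

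For each group, subtract one unit as follows. If the group has a block with at least three nodes, subtract it from that block. Otherwise subtract it from a node $v$ whose frame is in the group; this node lies in at least two two-node blocks. Only the group $\{0\}$ can be left out. It now suffices to distribute the remaining value so that every node ends with at least three units.

A two-node block gives one unit to each of its nodes. A block with $s\ge3$ nodes has at least $3s-5$ units left. Call a node \emph{shared} if it lies in more than one block. The block has at least $\min(s,5)$ shared nodes, because any unshared node in it is separated from the outside by the shared ones. It can therefore give three units to each unshared node and at least $3-5/\min(s,5)$ to each shared node.

Consider a shared node $v$. If a unit was subtracted from $v$, combine two of its two-node blocks with that unit into one item, which gives one unit and covers at most two neighbors. Every other block at $v$ is an item by itself. Each item gives at least one unit. A block with $s\ge5$ gives at least two, and every other item gives at least half the number of neighbors it covers. If $v$ lies in a block with $s\ge5$, it has a second item and receives at least three units. Otherwise it receives at least half its degree in $\bar\G$, which is again at least three.
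\end{proof}

\section{A Distributed Localization Protocol}\label{sec:protocol}

For $e=(i,j)$, let $\hat g_e\triangleq R(\hat\theta_{c(e)})m_{ij}$ and $\hat e_{ij}\triangleq\hat p_j-\hat p_i$. The gradient flow of $J=\frac12\sum_{e=(i,j)\in\E}\|P_{\hat g_e}\hat e_{ij}\|^2$ in the unknowns is
\begin{equation}\label{eq:protocol}
\begin{aligned}
\dot{\hat p}_i&=\sum_{e=(i,j)\text{ or }(j,i)}P_{\hat g_e}(\hat p_j-\hat p_i), && i\in\V_f,\\
\dot{\hat\theta}_i&=\sum_{e=(i,j)}(\hat e_{ij}^\T\hat g_e)(\hat e_{ij}^\T\Omega\hat g_e), && i\in\Fr\setminus\{0\}.
\end{aligned}
\end{equation}
The first line is the protocol of \cite{ZZ} with estimated bearings. Similar gradient estimators appear in \cite{ZFR,Schiano}. Neighbors must communicate in both directions, but sensing may be one-way.

\begin{theorem}\label{thm:protocol}
Let $p$ be generic. If \eqref{eq:count} holds for every partition, the true state is a locally exponentially stable equilibrium of \eqref{eq:protocol}. Otherwise it is not asymptotically stable.
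\end{theorem}

\begin{proof}
The residual $P_{\hat g_e}\hat e_{ij}$ vanishes at the true state, and its derivative there is \eqref{eq:row}. So the linearization of \eqref{eq:protocol} is $-\RM_f^\T\RM_f$. If \eqref{eq:count} holds for every partition, this matrix is negative definite by Theorem~\ref{thm:local} and Lemma~\ref{lem:reform}. Otherwise there are other solutions of \eqref{eq:problem} arbitrarily close to the true state. Each has $J=0$ and is an equilibrium.
\end{proof}

\section{Conclusions}\label{sec:concl}

We characterized the directed sensing graphs for which a generic three-dimensional network with unknown headings is locally localizable. The condition involves only ranks of ordinary bearing Laplacians and can be tested in polynomial time. Under two degree conditions, tolerance to the loss of one follower also makes the solution unique.

Three questions are not settled here. Our condition for uniqueness is only sufficient. The convergence guarantee for the protocol is only local. Finally, the proof of the rank formula uses the fact that rotations about the vertical axis commute, so it does not cover nodes whose entire attitude is unknown.

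\appendix

\section{Preliminaries to Algebraic Tori}\label{app:prelim}

Varieties are complex, and open and closed refer to the Zariski topology. A point of $L^k$ is \emph{generic} if it lies on no proper subvariety defined over $\Q$. A condition built from polynomial equations and inequations over $\Q$, such as a rank condition, holds at all generic points or at none. If it holds at a generic point and is closed on an open subset of $L^k$, then it holds throughout that subset.

We identify the tangent spaces of an algebraic torus, or of a vector space, with one another by translation. If $H\subseteq\CC^F$ is rational, then $\exp H$ is a closed subtorus of $\TT$. The quotient $\TT/\exp H$ is a torus with tangent space $\CC^F/H$, and the quotient map is given by monomials. The following two facts are standard, and we include their proofs.

\begin{lemma}\label{lem:regular}
Let $f$ be a morphism from a smooth irreducible variety $M$ to a torus or a vector space. There is a dense open set $M_f\subseteq M$, defined over $\Q$ if $M$ and $f$ are, on which $df$ has constant rank. The fibers of $f$ in $M_f$ are smooth with tangent spaces $\Null(df)$, and the range of $df$ is constant on each of them.
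\end{lemma}

\begin{proof}
Let $X$ be the closure of $f(M)$. Let $M_f$ consist of the points that map to smooth points of $X$ and at which $df$ has rank $\dim X$. This open set is nonempty by generic smoothness. On it, $f$ is a submersion to the smooth locus of $X$, and the range of $df$ is the tangent space of $X$ at the image point.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $f:M\to\TT$ be a morphism from a smooth irreducible variety. The span of the ranges of $df$ over all points of $M$ is rational. It is unchanged if $M$ is replaced by a dense open subset.
\end{lemma}

\begin{proof}
A vector $\lambda\in\CC^F$ annihilates the span if and only if the form $\sum_e\lambda_e\,df_e/f_e$ vanishes. This can be tested on any dense open subset. Suppose the form vanishes, and write $\lambda=\sum_k\gamma_k\lambda^{(k)}$ with integer vectors $\lambda^{(k)}$ and numbers $\gamma_k$ that are linearly independent over $\Q$. Put $h_k=\prod_e f_e^{\lambda^{(k)}_e}$, so that $\sum_k\gamma_k\,dh_k/h_k=0$. Taking the residue along any prime divisor of a normal projective model of $M$ gives $\sum_k\gamma_k\,\mathrm{ord}(h_k)=0$. Hence all these orders vanish and each $h_k$ is constant. So each $\lambda^{(k)}$ annihilates the span. The annihilator is therefore rational, and so is the span.
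\end{proof}

\section{Proof of Lemma~\ref{lem:iso}}\label{app:iso}

\begin{proof}
Let $K\subsetneq H$ be the radical of $\beta$, and let $H_0$ be the largest rational subspace contained in $K$. Consider the tangent bundle $M=\{(w,u):w\in Y,\ u\in N_w\}$ and the morphism
\[
\Psi:M\to H/K,\qquad \Psi(w,u)=u+K .
\]
Choose $(w_0,u_0)\in M_\Psi$ so that $N\triangleq N_{w_0}$ has the following properties:
\begin{enumerate}[(i)]
\item $\dim(N_w\cap K)$ and $\dim(N_w\cap H_0)$ attain their minima over $Y$ at $w_0$;
\item every rational subspace $H_1\subseteq H$ with $\beta(H_1,N)=0$ lies in $K$.
\end{enumerate}
Such a choice exists. For each rational $H_1\subseteq H$ not contained in $K$, the points $w$ with $\beta(H_1,N_w)=0$ form a proper closed subset of $Y$, because the spaces $N_w$ span $H$. There are countably many such $H_1$, and countably many proper closed subsets cannot cover $M_\Psi$.

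Parametrize $Y$ near $w_0$ as $w=\exp\xi$, where $\xi$ is a holomorphic function of local coordinates. Write $\xi_i$ and $\xi_{ij}$ for its partial derivatives. They lie in $H$, and the $\xi_i$ form a basis of $N_w$. Differentiating $\beta(\xi_j,\xi_l)=0$ shows that $\beta(\xi_{ij},\xi_l)$ is skew-symmetric in $j,l$. It is also symmetric in $i,j$, and so
\begin{equation}\label{eq:christoffel}
\beta(\xi_{ij},\xi_l)=0 .
\end{equation}

Write $u_0=\sum_j\alpha_j\xi_j$ at $w_0$, and define the linear map
\[
\Theta:N\to H/(N+K),\qquad \Theta\Bigl(\sum_i\mu_i\xi_i\Bigr)=\sum_{i,j}\mu_i\alpha_j\xi_{ij}.
\]
Let $Z\subseteq H$ be the preimage of the range of $\Theta$. Differentiating $\sum_j\alpha_j\xi_j$, with respect to both the $\alpha_j$ and the local coordinates, gives two facts. The range of $d\Psi$ at $(w_0,u_0)$ is $Z/K$. Also, the projection $M\to Y$ maps the kernel of $d\Psi$ onto $\Null(\Theta)$. By \eqref{eq:christoffel},
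\begin{equation}\label{eq:chain}
K\ \subseteq\ N+K\ \subseteq\ Z\ \subseteq\ N^\perp\ \subseteq\ H,
\end{equation}
where $N^\perp$ is the orthogonal space of $N$ with respect to $\beta$.

We claim that $\Null(\Theta)\subseteq H_0$. Let $\Phi_0$ be the connected component through $(w_0,u_0)$ of the fiber of $\Psi$ in $M_\Psi$. At each $(w,u)\in\Phi_0$, the range of $d\Psi$ equals $Z/K$ by Lemma~\ref{lem:regular}, and it contains $(N_w+K)/K$. So $N_w\subseteq Z$ at these points. Let $H_1$ be the span of the ranges of the differential of the projection $\Phi_0\to Y\subseteq\TT$. It is rational by Lemma~\ref{lem:rational}, and
\[
\Null(\Theta)\subseteq H_1\subseteq Z\subseteq N^\perp .
\]
By (ii), $H_1\subseteq K$. Hence $H_1\subseteq H_0$, which proves the claim.

We also have $N\cap K\subseteq\Null(\Theta)$. Indeed, by (i) the spaces $N_w\cap K$ form a vector bundle near $w_0$. So any vector of $N\cap K$ extends to a local holomorphic section $\sum_i\mu_i\xi_i$ with values in $K$. Differentiating this section in the direction $u_0$ shows that $\sum_{i,j}\mu_i\alpha_j\xi_{ij}\in N+K$.

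Since $H_0\subseteq K$, the two inclusions give $N\cap K=\Null(\Theta)=N\cap H_0$. Let $\ell$ be the codimension of this space in $N$. In \eqref{eq:chain}, each of the three quotients
\[
(N+K)/K,\qquad Z/(N+K),\qquad H/N^\perp
\]
has dimension $\ell$. Therefore $\dim(H/H_0)\ge\dim(H/K)\ge3\ell$. By (i), $\ell\ge\dim(N_w/(N_w\cap H_0))$ for every $w\in Y$.
\end{proof}

\end{document}
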